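# Classifying OBDD size for all CNFs, and nondeterministic read-once size for monotone 2-CNFs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Razgon proved that the smallest OBDD for the monotone 2-CNF of a graph $G$ has size between $2^{lu(G)}$ and $n^{O(lu(G))}$, where $lu$ is the linear upper induced matching width. He asked for a classification in higher arity. We extend $lu$ to all CNFs without changing its value on graphs. A CNF with $m$ clauses and width $r$ has OBDD size at least $2^r$. Up to a factor $n$, the size is at most $m^{O(r)}$ for monotone CNFs with clauses of length $O(\log m)$, at most $m^{O(r^2)}$ for all monotone CNFs, and at most $m^{O(r\log m)}$ for all CNFs. For monotone 2-CNFs of unbounded degree, we also classify the sizes of nondeterministic read-once branching programs, DNNFs and structured DNNFs. The last classification refutes a conjecture of Razgon.

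## 1. Introduction

### 1.1 Previous results

For an $n$-vertex graph $G$ with at least one edge, let $\varphi(G)=\bigwedge_{uv\in E(G)}(u\vee v)$. Let $\mathrm{obdd}(\varphi)$ be the least number of nodes of an ordered binary decision diagram for $\varphi$. Razgon [14] proved
$$2^{lu(G)}\le \mathrm{obdd}(\varphi(G))\le n^{O(lu(G))} \tag{1}$$
and showed that both exponents are optimal up to constant factors. He left open the corresponding problems for monotone CNFs of higher arity, for nondeterministic read-once branching programs (1-NBPs), and for DNNFs. He conjectured that the non-linear version of $lu$ captures the size of structured deterministic DNNFs.

The strongest related results I know are the following.

* Amarilli, Capelli, Monet and Senellart [2] classify OBDDs and structured DNNFs for monotone CNFs by pathwidth and treewidth, when both arity and degree are bounded. Bova and Slivovsky [5] give structural upper bounds on the OBDD size of general CNFs, but not a classification.
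* For graphs of bounded degree, pathwidth governs 1-NBP size [13, 14] and treewidth governs DNNF size [2]. For the related tropical circuits, Korhonen [11] proves a lower bound $2^{\Omega(\mathrm{tw}/\Delta)}$ for maximum degree $\Delta$, and $2^{\Omega(\mathrm{tw})}$ for graphs excluding a fixed minor.
* Bergougnoux, Korhonen and Razgon [3] study a non-linear version of $lu$, called o-mim-width. They classify branching trees for independent sets by neighbor-depth, and bound neighbor-depth in terms of sim-width.

### 1.2 The width of a CNF

Let $\varphi$ be a satisfiable CNF on a variable set $V$. Fix $A\subseteq V$ and put $B=V\setminus A$. For a clause $C$, let $C_A$ and $C_B$ be its subclauses on $A$ and $B$. An assignment $a$ to $A$ is *extendable* if $\varphi|_a$ is satisfiable. An extendable assignment $a$

* *leaves* $C$ if it falsifies $C_A$;
* *releases* $C$ if some model of $\varphi|_a$ falsifies $C_B$.

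It cannot do both, but it may do neither.

**Definition.** A set $Z$ of clauses of $\varphi$ is *shattered at $A$* if, for every $Y\subseteq Z$, some extendable assignment leaves all clauses of $Y$ and releases all clauses of $Z\setminus Y$. Let $u(A)$ be the largest size of such a set, and put
$$lu(\varphi)=\min_{\text{orders }\pi\text{ of }V}\ \ \max_{\text{prefixes }A\text{ of }\pi}u(A).$$

For monotone CNFs, shattering is a short induced-matching condition on the hypergraph of clauses, and $lu(\varphi(G))=lu(G)$. See Lemma 4 and the paragraph following it.

### 1.3 New results

**Theorem 1.** Let $\varphi$ be a satisfiable CNF with $n$ variables and $m\ge1$ clauses, each of length at most $k$. Put $M=m+1$ and $r=lu(\varphi)$. Then
$$2^r\le \mathrm{obdd}(\varphi)\le nW+2,$$
where $W$ can be chosen as follows.

* **(a)** If $\varphi$ is monotone, $W=(e^kM)^{2r}$, or $W=M^{8r\ell}$ with $\ell=\ln(e+k/\ln M)$.
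* **(b)** If $\varphi$ is monotone, $W=M^{4r^2}$, whatever the value of $k$.
* **(c)** For every $\varphi$, $W=M^{r\log_2M}$.

The case $k=2$ of (a) is (1). Part (a) keeps the optimal exponent $O(r)$ for clauses of length up to $O(\log m)$. By (b), bounded width gives OBDDs of size polynomial in the formula for all monotone CNFs. By (c), a class of arbitrary CNFs has OBDDs of quasi-polynomial size if and only if its width is polylogarithmic in the formula size. No degree bound is assumed. This answers Razgon's question on higher arity.

The next two theorems address his other questions. The models are defined in Sections 4 and 5.

For $U\subseteq V(G)$ with $|U|\ge2$, a *split* of $U$ is a pair $(L,R)$ of disjoint subsets of $U$, each of size at most $2|U|/3$, with no edge between them. Define $\sigma(G)$ by
$$2^{-\sigma(G)}=\min_U\ \min_\nu\ \max_{\text{splits }(L,R)\text{ of }U}\ \Pr_{I\sim\nu}[I\subseteq L\cup R],$$
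where $\nu$ ranges over probability distributions on independent subsets of $U$.

**Theorem 2.** Every DNNF and every 1-NBP for $\varphi(G)$ has size $\Omega(2^{\sigma(G)})$. There are a DNNF and a 1-NBP for $\varphi(G)$ of size $n^{O(\sigma(G))}$.

**Theorem 3.** Let $s$ be the sim-width of $G$. Every structured DNNF for $\varphi(G)$ has size $\Omega(2^s)$, and some structured deterministic DNNF has size $n^{O(s\log^2n)}$. If $s$ is the linear sim-width, the same lower bound holds for ordered 1-NBPs, and the same upper bound for unambiguous ordered 1-NBPs.

Theorem 3 and the example in Proposition 9 refute Razgon's conjecture.

The main new arguments are those for Theorem 1(a) and (b). Part (c) applies a halving argument from [1] to the new parameter. The lower bounds in Theorems 2 and 3 use the standard rectangle method [4, 11]. The upper bound in Theorem 3 builds on a branching rule from [3].

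## 2. Basic properties of the width

Let $N(A)$ be the number of distinct functions $\varphi|_a$ with $a$ an extendable assignment to $A$. Let $N^*$ be the minimum, over all orders, of the maximum of $N(A)$ over prefixes $A$. The description of reduced OBDDs by subfunctions [15, Theorem 3.1.4] gives
$$N^*\le \mathrm{obdd}(\varphi)\le nN^*+2. \tag{2}$$

**The lower bound in Theorem 1.** Let $Z$ be shattered at $A$, with witnesses $a_Y$ for $Y\subseteq Z$. If $C\in Y\setminus Y'$, then $\varphi|_{a_Y}$ implies $C_B$ and $\varphi|_{a_{Y'}}$ does not. Hence $N(A)\ge2^{u(A)}$, and (2) gives the bound. ∎

When $\varphi$ is monotone, we identify a clause with its set of variables, and an assignment with its set of *false* variables. The models are then the *independent* sets, meaning the sets that contain no clause. For a set $Z$ of clauses, write $Z_A=\bigcup_{C\in Z}C_A$.

**Lemma 4.** For monotone $\varphi$, a set $Z$ is shattered at $A$ if and only if

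1. $Z_A$ is independent, and
2. $(Z\setminus\{C\})_A\cup C_B$ is independent for every $C\in Z$.

*Proof.* A set $S\subseteq A$ is extendable exactly when it is independent. It leaves $C$ exactly when $C_A\subseteq S$, and releases $C$ exactly when $S\cup C_B$ is independent. Taking $Y=Z$ and $Y=Z\setminus\{C\}$ shows that the conditions are necessary. If they hold, then $S=Y_A$ is a witness for $Y$. ∎

For a graph, the conditions say that $Z$ consists of edges $a_ib_i$ with $a_i\in A$ and $b_i\in B$, that the $a_i$ are independent, and that $a_j$ is not adjacent to $b_i$ for $j\ne i$. Equivalently, $Z$ is an induced matching across the cut after the edges inside $B$ are deleted. This is Razgon's definition.

For independent $S\subseteq A$, let $\mathcal C_S=\{C\in\varphi:C_A\subseteq S\}$. We use Lemma 4 in the following form.

**Lemma 5.** Let $C^1,\dots,C^q\in\mathcal C_S$, not assumed distinct. If $C^i_B\cup\bigcup_{j\ne i}C^j_A$ is independent for every $i$, then $q\le u(A)$.

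*Proof.* If $C^i=C^j$ with $j\neq i$, the $i$th set would contain $C^i$. So the clauses are distinct, and they satisfy both conditions of Lemma 4. ∎

## 3. The upper bounds in Theorem 1

Fix $A$ with $u(A)\le r$. By (2), it suffices to prove $N(A)\le W$.

In Sections 3.1 and 3.2, $\varphi$ is monotone. The *link* of an independent set $S\subseteq A$ is
$$\mathcal L(S)=\{T\subseteq B:S\cup T\text{ is independent}\}.$$
Thus $N(A)$ is the number of distinct links.

### 3.1 A linear exponent: part (a)

Call an independent $S\subseteq A$ *minimal* if no proper subset has the same link. We show that one clause always carries a $1/(2r)$ fraction of any weighting of a minimal set. We then apply this with weights that measure information, in the spirit of the entropy method of Friedgut and Kahn [7].

**Lemma 6.** Let $S$ be minimal and let $w:S\to\mathbb R_{\ge0}$. Put $\omega=\max_{C\in\mathcal C_S}w(C_A)$, with $\omega=0$ if $\mathcal C_S$ is empty. Then $w(S)\le2r\omega$.

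*Proof.* Let $v\in S$. By minimality there is $T\subseteq B$ such that $(S\setminus\{v\})\cup T$ is independent, while $S\cup T$ contains a clause $C^v$. Then
$$v\in C^v_A\subseteq S,\qquad (S\setminus\{v\})\cup C^v_B\text{ is independent}. \tag{3}$$

Define a graph $\Gamma$ on $S$ by joining distinct $v,v'$ when $v'\in C^v$ or $v\in C^{v'}$. Suppose that $J\subseteq S$ spans no edge of $\Gamma$. For each $v\in J$, the sets $C^{v'}_A$ with $v'\in J\setminus\{v\}$ lie in $S\setminus\{v\}$. By (3) and Lemma 5, $|J|\le r$.

Let $\Gamma[v]$ denote the closed neighbourhood of $v$. For every $S'\subseteq S$,
$$\sum_{v\in S'}w(v)\,w(\Gamma[v]\cap S')\le2\sum_{v\in S'}w(v)\,w(C^v_A)\le2\omega\,w(S').$$
So if $w(S')>0$, some $v\in S'$ satisfies $w(\Gamma[v]\cap S')\le2\omega$.

Starting from $S$, repeatedly choose such a vertex and delete its closed neighbourhood, until no weight remains. The chosen vertices span no edge of $\Gamma$, so there are at most $r$ steps. Each step removes weight at most $2\omega$. ∎

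Choose one minimal set for each link, and let $\mathbf S$ be uniform among these $N(A)$ sets. Order $A$ arbitrarily and define the random variables
$$p_v=\Pr\big[v\in\mathbf S\ \big|\ \mathbf S\cap\{v':v'<v\}\big].$$
Let $h$ be the binary entropy function with natural logarithms. The chain rule gives
$$\ln N(A)=\sum_{v\in A}\mathbb E\,h(p_v). \tag{4}$$

Lemma 6 with unit weights gives
$$\sum_v\mathbb E\,p_v=\mathbb E|\mathbf S|\le2rk. \tag{5}$$

Next apply Lemma 6 with the weights $w(v)=\ln(1/p_v)$ for $v\in\mathbf S$, and let $\omega$ be the corresponding maximum. Put $\xi_v=1/p_v$ if $v\in\mathbf S$, and $\xi_v=0$ otherwise. The coordinates before $v$ determine all earlier $\xi_{v'}$, and conditionally on them $\xi_v$ has expectation at most 1. Hence $\mathbb E\prod_{v\in C_A}\xi_v\le1$ for every clause $C$. Since
$$e^\omega\le1+\sum_{C\in\varphi}\ \prod_{v\in C_A}\xi_v,$$
Jensen's inequality gives $\mathbb E\,\omega\le\ln M$. Therefore
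$$\sum_v\mathbb E\big[p_v\ln(1/p_v)\big]=\mathbb E\,w(\mathbf S)\le2r\ln M. \tag{6}$$

It remains to compare $h$ with the summands in (5) and (6). We have $h(0)=h(1)=0$. For $0<p<1$, put $y=\ln(1/p)$ and $z=e^y-1$. Then
$$h(p)/p=y+z\ln(1+1/z)\le y+1.$$
Together with (4)–(6), this gives $N(A)\le(e^kM)^{2r}$.

For the second bound, we claim that every $\ell\ge1$ satisfies
$$h(p)/p\le3\ell y+e^{-\ell}.$$
For $y\ge1$ this follows from $h(p)/p\le y+1$. For $y<1$ it follows from $z\le2y$ and
$$\ln(1+1/z)\le\ln(e^\ell+1/z)\le\ell+e^{-\ell}/z.$$
Take $\ell=\ln(e+k/\ln M)$, so that $ke^{-\ell}\le\ln M$. Then (4)–(6) give
$$\ln N(A)\le6r\ell\ln M+2rke^{-\ell}\le8r\ell\ln M.$$
This proves (a). ∎

### 3.2 No dependence on arity: part (b)

**Lemma 7.** For every independent $S\subseteq A$, there is $Z\subseteq\mathcal C_S$ with $|Z|\le4r^2$ and $\mathcal L(Z_A)=\mathcal L(S)$.

There are at most $M^{4r^2}$ sets of at most $4r^2$ clauses, so the lemma proves (b).

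*Proof.* Say that $Z\subseteq\mathcal C_S$ *blocks* $C\in\mathcal C_S$ if $Z_A\cup C_B$ is not independent.

It suffices to find a small $Z$ that blocks every clause of $\mathcal C_S$. Indeed, $\mathcal L(S)\subseteq\mathcal L(Z_A)$ because $Z_A\subseteq S$. Conversely, suppose that $T\subseteq B$ and $S\cup T$ contains a clause $C$. Then $C\in\mathcal C_S$ and $C_B\subseteq T$, so $Z_A\cup T$ is not independent.

If $\mathcal C_S$ is empty, take $Z=\emptyset$. If $r=0$, the empty set blocks every clause of $\mathcal C_S$ by Lemma 5. Assume neither case holds.

*Step 1: a random set that blocks each clause with probability greater than $1/2$.* This step combines the symmetry argument of [8] with minimax, as used in [12].

Let $\mu$ be any distribution on $\mathcal C_S$, and sample $C^0,\dots,C^{2r}$ independently from $\mu$. By Lemma 5, there are at most $r$ indices $i$ for which $\{C^j:j\ne i\}$ fails to block $C^i$. By symmetry, $\{C^1,\dots,C^{2r}\}$ blocks $C^0$ with probability at least $(r+1)/(2r+1)$.

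This holds for every $\mu$. The minimax theorem therefore gives a distribution $\lambda$ on subsets of $\mathcal C_S$ of size at most $2r$ such that
$$\Pr_{Z\sim\lambda}[Z\text{ blocks }C]\ge\frac{r+1}{2r+1}>\frac12\qquad\text{for every }C\in\mathcal C_S. \tag{7}$$

*Step 2: a bounded set that blocks every clause.* Suppose that no subset of $\mathcal C_S$ of size at most $4r^2$ blocks all of $\mathcal C_S$. Sample $Z^1,\dots,Z^{2r}$ independently from $\lambda$. For each $i$, let $C^i$ be the first clause of $\mathcal C_S$, in a fixed order, that is not blocked by $\bigcup_{j\ne i}Z^j$.

The clause $C^i$ is a function of the samples other than $Z^i$. By (7), $Z^i$ blocks $C^i$ with probability greater than $1/2$. So there is an outcome in which
$$J=\{i:Z^i\text{ blocks }C^i\}$$
has more than $r$ elements. Fix such an outcome.

For each $i\in J$, choose a clause $D^i\subseteq Z^i_A\cup C^i_B$. Then $D^i\in\mathcal C_S$, and
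$$D^i_B\cup\bigcup_{j\in J\setminus\{i\}}D^j_A\ \subseteq\ C^i_B\cup\bigcup_{j\ne i}Z^j_A.$$
The right side is independent by the choice of $C^i$. Lemma 5, applied to the clauses $D^i$, gives $|J|\le r$. This is a contradiction. ∎

### 3.3 Arbitrary CNFs: part (c)

We use the halving argument of Alon, Hanneke, Holzman and Moran [1] for partial concept classes.

For a family $\mathcal K$ of extendable assignments, let $\mathrm{sh}(\mathcal K)$ be the number of clause sets shattered using only witnesses from $\mathcal K$. Then $\mathrm{sh}(\mathcal K)\le M^r$, and $\mathrm{sh}(\mathcal K)\ge1$ if $\mathcal K$ is nonempty.

Given a clause $C$, let $\mathcal K^1$ consist of the members of $\mathcal K$ that leave $C$, and let $\mathcal K^0$ consist of those that release it. A set shattered by either subfamily omits $C$ and is shattered by $\mathcal K$. If both subfamilies shatter $Z$, then $\mathcal K$ also shatters $Z\cup\{C\}$. Hence
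$$\mathrm{sh}(\mathcal K^0)+\mathrm{sh}(\mathcal K^1)\le\mathrm{sh}(\mathcal K). \tag{8}$$

Encode an extendable assignment $a$ as follows. Start with the family $\mathcal K$ of all extendable assignments, and process the clauses in a fixed order. At a clause $C$, let $\beta\in\{0,1\}$ minimise $\mathrm{sh}(\mathcal K^\beta)$, taking $\beta=0$ in a tie.

* If $a\in\mathcal K^\beta$, give $C$ the label $\beta$, *record* $C$, and replace $\mathcal K$ by $\mathcal K^\beta$.
* Otherwise, give $C$ the label $1-\beta$ and keep $\mathcal K$.

We always have $a\in\mathcal K$. By (8), at most $r\log_2M$ clauses are recorded. The set of recorded clauses determines the whole run, and hence all labels.

Every clause left by $a$ receives label 1. Every clause released by $a$ receives label 0, so $\varphi|_a$ implies $C_B$ whenever $C$ has label 1. Thus
$$\varphi|_a\equiv\bigwedge_{C\text{ labelled }1}C_B.$$
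The recorded set therefore determines $\varphi|_a$, and $N(A)\le M^{r\log_2M}$. This completes the proof of Theorem 1. ∎

### 3.4 Remarks

**The base must depend on $m$.** Consider the monotone CNF of a threshold function, whose independent sets are the sets of weight at most $\theta$. Two clauses $C,D$ have total weight greater than $2\theta$. So $C_A\cup D_B$ and $D_A\cup C_B$ cannot both be independent, and $lu\le1$. Yet some threshold functions need OBDDs of size $2^{\Omega(\sqrt n)}$ in every order [9]. Hence no bound $n^{f(r)}$ holds in unbounded arity.

**Other representations.** By negation, Theorem 1 also classifies DNFs. Our bounds on $N(A)$ hold for each cut separately. They therefore also apply to the subfunction counts that characterise the tree decision diagrams of [6].

## 4. Nondeterministic programs and DNNFs

A *1-NBP* is a directed acyclic graph with a source and a sink. Its edges may be labelled by literals, and no variable occurs twice on a path. It accepts an assignment if some source-to-sink path has only true labels. Its size is its number of edges.

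A *DNNF* is a circuit of binary $\wedge$- and $\vee$-gates over literals and constants, in which the inputs of each $\wedge$-gate have disjoint variable sets. Its size is its number of wires, including the output wire. Write $V_g$ for the set of variables below a gate $g$.

A DNNF accepts an assignment exactly when it has a *certificate*. This is a subtree of the unfolded circuit containing the output, both inputs of each of its $\wedge$-gates, one input of each of its $\vee$-gates, and only true leaves.

A 1-NBP converts to a DNNF of linear size: replace each node by the disjunction, over its outgoing edges, of the label conjoined with the circuit of the head. To prove Theorem 2, it therefore suffices to bound DNNFs from below and 1-NBPs from above.

**Lower bound.** Fix $U$ and $\nu$, and set all variables outside $U$ to true. Regard the output wire as entering a unary $\vee$-gate with variable set $U$.

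For each independent $I\subseteq U$, fix a certificate and walk down it from the top. At an $\wedge$-gate, take an input with the most variables. Stop at the first wire leading from a gate $g'$ to an input $g$ with $|V_g|\le2|U|/3$. Associate a set $A$ with this wire:

* if $g'$ is an $\wedge$-gate, let $A=V_g$;
* otherwise, fix $A$ with $V_g\subseteq A\subseteq V_{g'}$ and $|A|=\lfloor2|U|/3\rfloor$.

In both cases $|U|/3\le|A|\le2|U|/3$. The leaves of the certificate below $g$ use only variables in $A$. By the disjointness condition, its other leaves use no variable in $A$.

If $I$ and $J$ stop at the same wire, grafting their certificates shows that $(I\cap A)\cup(J\setminus A)$ is independent. Let $L=\bigcup(I\cap A)$ and $R=\bigcup(I\setminus A)$, with the unions taken over all $I$ stopping at this wire. Then $(L,R)$ is a split, and $L\cup R$ contains every such $I$.

If the DNNF has size $t$, some wire receives $\nu$-probability at least $1/t$. As $U$ and $\nu$ were arbitrary, $t\ge2^{\sigma(G)}$.

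**Upper bound.** Write $\sigma=\sigma(G)$. Taking $U$ to be an edge and $\nu$ uniform on its two singletons shows that $\sigma\ge1$.

By minimax, each $U$ with $|U|\ge2$ has a distribution $\lambda_U$ on splits such that every independent $I\subseteq U$ lies in $L\cup R$ with probability at least $2^{-\sigma}$.

We construct a random 1-NBP $P_U$ on the variables $U$. If $|U|\le1$, it accepts everything. Otherwise, it consists of $q=\lceil2^{\sigma+2}\rceil$ independently constructed branches in parallel. To construct a branch, sample $(L,R)$ from $\lambda_U$. The branch tests that all variables in $U\setminus(L\cup R)$ are true, and then runs fresh independent copies of $P_L$ and $P_R$ in series.

The program is read-once and accepts only independent sets. By induction, it accepts each fixed independent set with probability at least $1/2$. Indeed, a branch accepts with probability at least $2^{-\sigma}/4$, so all branches fail with probability at most $1/e$.

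Put $n+1$ independent copies of $P_{V(G)}$ in parallel. By a union bound over at most $2^n$ independent sets, some outcome accepts all of them.

The recursion has depth $O(\log n)$ and branching $2q$, and each call adds $O(qn)$ edges. The total size is $n^{O(\sigma)}$. This proves Theorem 2. ∎

**Sharpness of the upper bound.** We have $\sigma(G)\le\mathrm{tw}(G)+1$. To see this, fix $U$ and $\nu$. Choose $X\subseteq U$ of size at most $\mathrm{tw}(G)+1$ such that every component of $G[U]-X$ has size at most $|U|/2$. Let $J$ be the most likely value of $I\cap X$.

Deleting $X\setminus J$ and the neighbours of $J$ from $G[U]$ leaves components of size at most $|U|/2$. They can be grouped into a split, which contains $I$ with probability at least $2^{-|X|}$.

For every large $t$, there are monotone 2-CNFs of treewidth at most $t$ that need 1-NBPs of size $n^{\Omega(t)}$ [13]. So the exponent $O(\sigma)$ is optimal for 1-NBPs.

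## 5. Structured circuits

A *vtree* is a rooted binary tree whose leaves are the variables. Write $V_t$ for the variables below a node $t$. A DNNF is *structured* if there is a vtree such that, for each $\wedge$-gate, the variables of its two inputs lie respectively below the two children of some node. It is *deterministic* if the inputs of each $\vee$-gate have no common model.

A 1-NBP is *ordered* if all paths respect one variable order. It is *unambiguous* if each assignment has at most one accepting path. An ordered 1-NBP converts to a DNNF structured by the *right-linear* vtree, whose sets $V_t$ are the singletons and the suffixes of the order.

Let $\mathrm{sim}(A)$ be the largest size of an induced matching of $G$ in which every edge has exactly one end in $A$. The *sim-width* [10] is the minimum over vtrees of $\max_t\mathrm{sim}(V_t)$. The *linear sim-width* is the same minimum over right-linear vtrees.

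### 5.1 The lower bound in Theorem 3

Let $A=V_t$ for a node $t$ of the circuit's vtree. Let $a_1b_1,\dots,a_sb_s$ be an induced matching with $a_i\in A$ and $b_i\notin A$. For each $Y\subsetneq[s]$, fix a certificate for the independent set
$$I_Y=\{a_i:i\in Y\}\cup\{b_i:i\notin Y\}.$$

This certificate has a leaf with a variable in $A$, since otherwise the dependent set $I_Y\cup A$ would be accepted. Let $g_Y$ be the lowest common ancestor of all such leaves in the certificate. It is either a leaf or an $\wedge$-gate with variables of $A$ in both inputs. In the latter case its vtree node lies in the subtree of $t$. In both cases $V_{g_Y}\subseteq A$.

Suppose that $g_Y=g_{Y'}$ and $i\in Y\setminus Y'$. Grafting gives a certificate for $(I_Y\cap A)\cup(I_{Y'}\setminus A)$, which contains both $a_i$ and $b_i$. This is impossible, so the circuit has at least $2^s-1$ gates. ∎

### 5.2 The upper bound in Theorem 3

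The following lemma is the branching idea behind the sim-width bound in [3].

**Lemma 8.** Let $X,Y\subseteq V(G)$ be disjoint. Suppose that every induced matching consisting of $X$–$Y$ edges has size at most $s$, where $s\ge1$. Then there is a family of $n^{O(s\log n)}$ pairwise inconsistent partial assignments to $X\cup Y$ such that:

* each satisfies the clauses of all $X$–$Y$ edges;
* every model of $\varphi(G)$ extends one of them.

*Proof.* Start with the empty assignment. Call an $X$–$Y$ edge *open* if both ends are unassigned. While open edges exist, take a maximal induced matching among them. Every open edge meets the closed neighbourhood of one of its at most $2s$ endpoints. So some unassigned $v$ has a closed neighbourhood meeting at least a $1/(2s)$ fraction of the open edges.

Branch in two ways: set $v$ to true, or set $v$ to false and its unassigned neighbours in $X\cup Y$ to true.

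Throughout, every neighbour in $X\cup Y$ of a false vertex is true. Hence all $X$–$Y$ clauses are satisfied when no open edge remains. The leaves are pairwise inconsistent, and every model extends one of them. A leaf has at most $4s\ln n+1$ false variables and is determined by that set of variables. ∎

Fix a vtree $T$ with $\mathrm{sim}(V_t)\le s$ for all $t$. Divide $T$ recursively. Whenever a subtree has at least two nodes, delete an edge so that each part has at most $3/4$ of its nodes. This is possible because the maximum degree is at most 3. Call the subtrees that get divided *pieces*. Each node lies in $O(\log n)$ pieces.

For a piece $P$, apply Lemma 8 to the variable sets of its two parts, which lie on opposite sides of a cut of $T$. Call the resulting family $\mathcal F_P$. The ends of every edge of $G$ are separated by the division of some piece. Hence an assignment is a model exactly when it extends a member of every $\mathcal F_P$.

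A *state* $\alpha$ at a node $t$ chooses $\alpha_P\in\mathcal F_P$ for every piece $P$ containing $t$. There are $n^{O(s\log^2n)}$ states. Let $F_{t,\alpha}$ accept an assignment to $V_t$ when:

* it is consistent with every $\alpha_P$; and
* it extends a member of $\mathcal F_P$ for every piece $P$ lying strictly below $t$.

At a leaf, $F_{t,\alpha}$ is a literal or a constant. Suppose that $t$ has children $t_1,t_2$. Pieces are connected, so a piece containing $t$ and a variable of $V_{t_i}$ also contains $t_i$. Likewise, a piece containing $t_i$ but not $t$ has all its variables in $V_{t_i}$. Therefore
$$F_{t,\alpha}=\bigwedge_{i=1}^2\ \bigvee_\beta F_{t_i,\beta},$$
where $\beta$ ranges over the states at $t_i$ that agree with $\alpha$ on common pieces.

Two such states $\beta$ differ on a piece whose variables all lie in $V_{t_i}$, so each disjunction is deterministic. Similarly, $\varphi(G)$ is the deterministic disjunction of $F_{\mathrm{root},\alpha}$ over all root states. This gives a structured deterministic DNNF of size $n^{O(s\log^2n)}$.

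If $T$ is right-linear, one factor of each conjunction is equivalent to a literal or a constant. The recurrence then describes an unambiguous ordered 1-NBP. This proves Theorem 3. ∎

### 5.3 Razgon's conjecture fails

The published version of [14] separates linear sim-width from $lu$. We need a quantitative separation that also covers non-linear decompositions, and include one for completeness.

**Proposition 9.** For every $q\ge2$, there is a graph on $n=2q^3$ vertices with linear sim-width at most 3 such that $u(A)\ge\sqrt q/6$ whenever $n/3\le|A|\le2n/3$.

*Proof.* Take $2q$ rows, and $q^2$ columns indexed by $(i,j)\in[q]^2$. Make each column a path through the rows. In an odd row, join two vertices when their indices $i$ are equal. In an even row, join them when their indices $i$ differ. Every row is $q$-colourable, and every even row is connected.

Order the vertices by row, then by $i$, then by $j$. Consider a prefix ending in row $x$. Crossing edges lie between rows $x-1$ and $x$, between rows $x$ and $x+1$, or within row $x$.

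Two column edges between the same rows are joined by an edge in one of those rows. If $x$ is odd, the crossing edges within row $x$ lie in one clique. If $x$ is even, the row is complete multipartite and has no induced matching of size 2. So an induced matching has at most one edge of each kind, and the linear sim-width is at most 3.

Now let $n/3\le|A|\le2n/3$. If both $A$ and its complement contain a whole column, every even row contains a crossing edge. These $q$ edges form an induced matching, and we are done.

Otherwise, at least $q^2/3$ columns contain a crossing edge. Choose one from each. If they occupy at least $\sqrt q$ different gaps between consecutive rows, keep one edge per gap in a largest residue class of gaps modulo 3. This is an induced matching of size at least $\sqrt q/3$.

In the remaining case, at least $q^{3/2}/6$ chosen edges lie in one gap and have their $A$-ends in the same row. Since that row is $q$-colourable, at least $\sqrt q/6$ of these ends are independent. The corresponding edges satisfy Lemma 4. ∎

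Every branch decomposition has a cut with both sides of size between $n/3$ and $2n/3$, and the proposition applies to both sides. So the non-linear version of $lu$ is $\Omega(n^{1/6})$ on these graphs, whichever side of each cut is measured.

By Theorem 3, the same graphs have structured deterministic DNNFs and 1-NBPs of size $n^{O(\log^2n)}$. Thus the non-linear version of $lu$ does not capture structured deterministic DNNF size. The lower bound $2^{\Omega(lu(G))}$ for 1-NBPs, asked about in [14], also fails.

## 6. Open problems

I do not know whether the exponent $O(r)$ of Theorem 1(a) holds for clauses of every length, or without monotonicity. Parts (b) and (c) are not claimed to be tight. Theorems 2 and 3 are proved only for monotone 2-CNFs. Finally, $\sigma$ is a minimax parameter, and it would be useful to have an equivalent parameter defined by graph decompositions.

## References

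1. N. Alon, S. Hanneke, R. Holzman, S. Moran. A theory of PAC learnability of partial concept classes. FOCS 2021. arXiv:2107.08444.
2. A. Amarilli, F. Capelli, M. Monet, P. Senellart. Connecting knowledge compilation classes and width parameters. *Theory Comput. Syst.* 64, 2020. arXiv:1811.02944.
3. B. Bergougnoux, T. Korhonen, I. Razgon. New width parameters for independent set: one-sided-mim-width and neighbor-depth. WG 2023. arXiv:2302.10643.
4. S. Bova, F. Capelli, S. Mengel, F. Slivovsky. Knowledge compilation meets communication complexity. IJCAI 2016.
5. S. Bova, F. Slivovsky. On compiling structured CNFs to OBDDs. arXiv:1411.5494.
6. F. Capelli, Y. Choi, S. Mengel, M. Muñoz, G. Van den Broeck. A canonical generalization of OBDD. arXiv:2604.05537, 2026.
7. E. Friedgut, J. Kahn. On the number of copies of one hypergraph in another. *Israel J. Math.* 105, 1998.
8. B. Gärtner, E. Welzl. A simple sampling lemma: analysis and applications in geometric optimization. *Discrete Comput. Geom.* 25, 2001.
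9. K. Hosaka, Y. Takenaga, T. Kaneda, S. Yajima. Size of ordered binary decision diagrams representing threshold functions. *Theoret. Comput. Sci.* 180, 1997.
10. D. Y. Kang, O. Kwon, T. J. F. Strømme, J. A. Telle. A width parameter useful for chordal and co-comparability graphs. *Theoret. Comput. Sci.* 704, 2017.
11. T. Korhonen. Lower bounds on dynamic programming for maximum weight independent set. ICALP 2021. arXiv:2102.06901.
12. S. Moran, A. Yehudayoff. Sample compression schemes for VC classes. *J. ACM* 63, 2016.
13. I. Razgon. On the read-once property of branching programs and CNFs of bounded treewidth. *Algorithmica* 75, 2016. arXiv:1411.0264.
14. I. Razgon. Classification of OBDD size for monotone 2-CNFs. arXiv:2103.09115. Published version: IPEC 2021, LIPIcs 214, 25:1–25:15.
15. I. Wegener. *Branching Programs and Binary Decision Diagrams.* SIAM, 2000.
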